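\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\F}{\overline{\mathbb F}_p}
\newcommand{\fP}{\mathfrak P}\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}
\newcommand{\CC}{\mathcal C}\newcommand{\CD}{\mathcal D}\newcommand{\CX}{\mathcal X}
\newcommand{\CL}{\mathcal L}\newcommand{\CI}{\mathcal I}\newcommand{\CM}{\mathcal M}
\newcommand{\sD}{\mathsf D}\newcommand{\be}{\mathbf e}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Lie}{\operatorname{Lie}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

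\begin{document}

\title[Wall-crossing congruences]{Wall-crossing congruences for critical values of L-functions of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical twists of a cohomological cuspidal representation of $\GL(n)$ over an imaginary quadratic field fall into $n+1$ chambers, each with its own Deligne period. We prove that the normalized L-values on the two sides of an outermost wall are proportional modulo almost every inert prime. The proof uses the non-vanishing of $n-2$ auxiliary L-values, which is automatic in regular weight. For an elliptic curve, the result ties the central values to non-central values with CM periods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Modular symbols give two kinds of information about critical L-values: algebraicity and congruences. For $\GL(n)\times\GL(n)$, the archimedean theory is due to Dong--Xue \cite{DX} and Jin--Liu--Sun \cite{JLS}. Global period relations are proved in \cite{JLLS}, extending \cite{Hi} for $n=2$, and a $p$-adic interpolation is constructed in \cite{Liu}. In these results the twisting character stays in one chamber of infinity types. When it crosses a wall, the Deligne period changes, and Deligne's conjecture predicts no relation between the two sets of values.

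In this article we show that there is such a relation modulo inert primes. For Hecke characters, congruences at inert primes go back to Katz \cite{Ka81} and Rubin \cite{Ru}; there all the periods come from one CM elliptic curve. The nearest analogue in rank two is Serre's comparison of modular forms mod $p$ with forms on a definite quaternion algebra \cite{Se}, which rests on the modular curve. Here the representation need not be self-dual in any sense, and one of the two periods is defined only through Betti cohomology. We know of no earlier congruence between two chambers in this setting.

Throughout, $K\subset\Qb\subset\C$ is an imaginary quadratic field with ring of integers $\CO$ and ad\`ele ring $\A=\C\times\A_f$. Let $\psi$ be the character of $K\backslash\A$ whose finite part takes the value $e^{2\pi i\,\mathrm{Tr}(a)}$ at $a\in K$. A Hecke character has \emph{type} $(\alpha,\beta)\in\Z^2$ if its infinite component is $z^\alpha\bar z^\beta$. The letter $\fP$ denotes a prime of $\Qb$ above $p$, and ``almost all $\fP$'' means all $\fP$ above all but finitely many $p$.

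\subsection{Chambers}
Let $n\ge2$, and let $\Pi$ be a cuspidal representation of $\GL_n(\A)$, with central character $\omega_\Pi$, such that $\Sigma:=\Pi\otimes|\det|^{(1-n)/2}$ is cohomological. Then $\Pi_\infty$ is induced from characters $z^{a_i}\bar z^{b_i}$, where
\[
a_1<\dots<a_n,\qquad b_1>\dots>b_n
\]
are integers and $a_i+b_i$ is independent of $i$. Write $L(\Pi\otimes\chi)$ for the value at $s=0$ of the standard L-function without its archimedean factor. For $\chi$ of type $(\alpha,\beta)$, this value is critical if and only if, for some $0\le j\le n$,
\[
a_i+\alpha\le0<b_i+\beta\quad(i\le j),\qquad b_i+\beta\le0<a_i+\alpha\quad(i>j).
\]
We then say that $\chi$ lies in \emph{chamber $j$}. We will compare chambers $0$ and $1$ under the following hypothesis on the other bounded chambers.
\begin{itemize}
\item[(H)] For $3\le k\le n$ there is a Hecke character $\eta_k$ of type $(-a_{k-1},-b_k)$ with $L(\Pi\otimes\eta_k)\ne0$.
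\end{itemize}
This is empty for $n=2$. In the unitary normalization, $L(\Pi\otimes\eta_k)$ is a value at real part $(a_k-a_{k-1})/2$. By \cite{JS}, (H) therefore holds if $a_k-a_{k-1}\ge2$ for $3\le k\le n$, and in particular for every $\Pi$ of regular weight.

\subsection{Data attached to an inert prime}\label{sec:data}
Fix an elliptic curve $E$ over $\Qb$ with $E(\C)=\C/\CO$, and $\Omega\in\C^\times$ such that $\Omega\,dz$ is defined over $\Qb$. Let $p>3$ be inert in $K$.

The character $z\bar z^{-p}$ is trivial on $\CO^\times$, and $\lambda\bar\lambda^{-p}\equiv1\bmod\fP$ for $\lambda\in K^\times$ prime to $p$. After a twist by a class group character, we obtain an everywhere unramified Hecke character $\xi=\xi_\fP$ such that
\begin{equation}\label{xi}
\xi\text{ has type }(1,-p),\qquad \xi(t)\equiv1\bmod\fP\quad\text{for all }t\in(\A_f^p)^\times .
\end{equation}

Let $E_0$ be the reduction of $E$ at $\fP$, and let $\bar E_0$ be the same curve with the conjugate action of $\CO$. Since $p$ is inert, $\CO$ acts on the Lie algebras of $\bar E_0^{(p)}$ and $E_0$ by the same character. By Deuring's lifting theorem, $\bar E_0^{(p)}\cong\mathfrak a\otimes_\CO E_0$ for a fractional ideal $\mathfrak a$ prime to $p$. On prime-to-$p$ Tate modules, the Frobenius isogeny $\bar E_0\to\mathfrak a\otimes_\CO E_0$ is multiplication by an id\`ele. Its inverse is denoted by
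\[
\gamma=\gamma_\fP\in(\A_f^p)^\times .
\]

\subsection{Wall-crossing and non-vanishing}
Let $\CX$ be a finite set of Hecke characters of a common type $(-a_1,\beta)$, where $-b_1<\beta\le-b_2$. These lie in chamber $1$, next to the wall. For large $p$, the congruent characters $\chi\xi_\fP$ lie in chamber $0$.

\begin{thm}\label{main}
Assume \emph{(H)}, and let $\chi_0\in\CX$ satisfy $L(\Pi\otimes\chi_0)\neq0$. If $n=2$, assume that $\omega_\Pi\chi\chi_0\ne|\cdot|^2$ for all $\chi\in\CX$. Then the ratios $L(\Pi\otimes\chi)/L(\Pi\otimes\chi_0)$ are algebraic, and there is $\Omega_0\in\C^\times$ such that the following hold for almost all inert $\fP$.
\begin{itemize}
\item[(a)] The numbers
\[
\CL_\fP(\chi):=\Big(\frac{\pi}{\Omega}\Big)^{np}\,\frac{L(\Pi\otimes\chi\xi_\fP)}{\Omega_0},\qquad\chi\in\CX,
\]
are algebraic and $\fP$-integral, and there is $c_\fP\in\F$ such that
\[
\CL_\fP(\chi)\equiv c_\fP\cdot\chi(\gamma_\fP)\cdot\frac{L(\Pi\otimes\chi)}{L(\Pi\otimes\chi_0)}\mod\fP\qquad\text{for all }\chi\in\CX .
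\]
\item[(b)] Suppose that $\Pi$ is attached to the base change to $K$ of an elliptic curve over $\Q$ with complex multiplication by $K'\neq K$. Then one may take $\Omega_0=\pi\Omega^2$, and $c_\fP\neq0$ if and only if $p$ is inert in $K'$.
\end{itemize}
\end{thm}

For large $p$ we have $L(\Pi\otimes\chi\xi_\fP)\ne0$, by the functional equation and the Euler product. So $\Omega_0$ is unique up to $\Qb^\times$, and its choice does not affect the statement. The extra condition for $n=2$ can fail only if $a_2-a_1=2$ and $\beta=-b_2$. The condition on $\chi_0$ is automatic unless $\beta=1-b_1$, which is the central case.

Let $\mathsf E/K$ be an elliptic curve attached to a cuspidal $\Pi$, normalized so that $L(\Pi\otimes\chi)=L(\mathsf E,\chi,1)$. Chamber $1$ consists of the characters of finite order, and a suitable $\chi_0$ exists by \cite{Ro}.

\begin{cor}
Let $\chi$ have finite order. If $L(\mathsf E,\chi,1)=0$, then the nonzero algebraic number $(\pi/\Omega)^{2p}L(\mathsf E,\chi\xi_\fP,1)/\Omega_0$ is divisible by $\fP$ for almost all inert $\fP$.
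\end{cor}

\begin{rem}
Complex conjugation gives the same theorem for chambers $n$ and $n-1$. We do not treat the other walls. Part (b) shows that the normalization in (a) is sharp and that $c_\fP$ can vanish; we do not determine $c_\fP$ for general $\Pi$.
\end{rem}

The source of the congruence is a functional equation for Eisenstein classes of $\GL(2)$ that comes from the Frobenius isogeny (Theorem \ref{FE}). We carry it up to $\GL(n)$ by theta lifts, which we show to preserve integrality, and pair the result with $\Pi$. The representation of $\GL_n(\C)$ so obtained need not be essentially tempered, so the non-vanishing theorem of \cite{JLS} is used in its full generality.

Several of the tools are borrowed. Isolating standard L-values with Eisenstein classes is Mahnkopf's method \cite{Ma}, and the iterated sections are the Godement sections of \cite{Ja}. Our theta forms are of the kind used in \cite{BCG}. Their relation to the Poincar\'e bundle follows ideas of \cite{BK,KS}; see also \cite{Kal} for group cohomology classes obtained from equivariant line bundles.

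\section{Theta forms and the Poincar\'e bundle}\label{sec:theta}

In this section we prove the integrality of the theta lifts and the functional equation modulo $\fP$. We assume that $p$ is odd and unramified in $K$, and that $\Omega\,dz$ generates the invariant differentials of the smooth model of $E$ at $\fP$. This holds for almost all $\fP$. Let $R$ be the local ring at $\fP$ of a number field, which is enlarged when necessary.

\subsection{Theta forms}
Let $k\le l$ and $V=K^{l\times k}$, with coordinates $x_1,\dots,x_N$, where $N=kl$. Let $\CC=\CC_k$ be the cone of positive Hermitian matrices of size $k$, and $\CD=\CD_l$ the space of those of size $l$ and determinant one. A point $(h_1,h_2)\in\CC\times\CD$ defines a metric $h(x)=\operatorname{tr}(x^*h_2^{-1}xh_1)$ on $V_\C=V\otimes_K\C$. Put
\[
u_i=\partial h/\partial x_i,\qquad \varphi=e^{-h(x)}\,du_1\wedge\dots\wedge du_N,
\]
where $d$ is the differential on $\CC\times\CD$. This is a form with values in $\mathcal S(V_\C)$, and it is closed because $dh=\sum x_i\,du_i$. The commutative ring
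\[
\sD_R=\sD_R(V):=R\Big[\frac\pi\Omega\,\bar x_i,\ \frac1\Omega\,\frac{\partial}{\partial x_i}\ :\ 1\le i\le N\Big]
\]
acts on $\mathcal S(V_\C)$. For $\Phi\in\mathcal S(V\otimes\A_f)$, define a closed form $\theta(\Phi)$ with values in the dual of $\sD_\C$ by
\[
\langle\theta(\Phi),P\rangle=\Omega^{-N}\sum_{x\in V}\Phi(x)\,(P\varphi)(x).
\]
We call $\Phi$ \emph{admissible} if it is $\Qb$-valued and there are finite places $v_1\ne v_2$ such that $\Phi$ is supported on matrices of rank $k$ at $v_1$, and its Fourier transform on matrices of rank $k$ at $v_2$.

\subsection{Cells and acyclic open sets}
Let $\Gamma=\Gamma_1\times\Gamma_2$ be a sufficiently small congruence subgroup of $\SL_k(K)\times\SL_l(K)$. Subdividing the Voronoi--Koecher decomposition \cite{Ko}, we decompose $\CC$ into simplicial cones $\{\sum t_iv_iv_i^*:t_i\ge0\}\cap\CC$ with $v_i\in K^k$. The group $\Gamma_1$ permutes these cones freely with finitely many orbits, and respects their generators.

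A \emph{cell} $e$ is cut out of such a cone by imposing, for each $i$, one of the conditions $t_i\le1$, $t_i=1$, $t_i\geq1$. The cells compute the Borel--Moore homology of $\Gamma_1\backslash\CC$. Let $C$ be the tensor product of their chain complex with the smooth singular chain complex of $\CD$. It is a complex of free $\Z[\Gamma]$-modules.

Let $\Lambda\subset V$ be a $\Gamma$-stable $\CO$-lattice with $\Lambda_p=\CO_p^N$. Put $X=\Lambda\otimes_\CO E$, let $Y$ be its dual, and let $\CP$ be the Poincar\'e bundle on $A=X\times Y$, all over $R$. The cohomology of $\CP$ is concentrated in degree $N$, and restriction to $0\times Y$ gives
\begin{equation}\label{top}
H^N(A,\CP)\cong H^N(Y,\CO_Y)={\textstyle\bigwedge^N}\Lie X .
\end{equation}
Let $w$ be the generator $\bigwedge_i\Omega^{-1}\partial/\partial x_i$. It is fixed by $\Gamma$.

For a subspace $U\subset K^k$, let $X_U\subset X$ be the abelian subscheme given by the matrices that kill $U$, and let $Y_U\subset Y$ be its annihilator. For a cell $e$, let $U_e$ be the span of the $v_i$ with $t_i\ge1$ on $e$. Define $A_e$ by removing from $A$
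\begin{itemize}
\item $X_{Kv_i}\times Y$, for each $i$ such that $t_i$ is unbounded on $e$;
\item $X\times Y_U$, for each proper subspace $U$ spanned by $U_e$ and a (possibly empty) subset of the $v_i$.
\end{itemize}
Then $A_e\subset A_{e'}$ if $e'$ is a face of $e$, and $A_e=A$ if $e$ is compact.

\begin{lem}\label{acyclic}
If $e$ is not compact, then $H^*(A_e,\CP)=0$. This holds over $R$, over $\F$, and for the complex analytic space.
\end{lem}

\begin{proof}
If $U_e\ne K^k$, then $A_e$ is stable under translation by $X_{U_e}$ and does not meet $X\times Y_{U_e}$. If $U_e=K^k$, then $A_e$ is stable under $Y$ and does not meet $0\times Y$. In both cases $\CP$ is a nontrivial, algebraically trivial line bundle on each orbit, and so has no cohomology there. Its derived direct image to the quotient therefore vanishes.
\end{proof}

Let $\mathcal G^\bullet$ be the Godement resolution of $\CP$, or the Dolbeault resolution in the analytic case. Let $M$ be a $\Gamma$-module, free over the base ring. A \emph{lift} of a $\Gamma$-map $M\to H^N(A,\CP)$ is a $\Gamma$-equivariant linear rule
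\[
\rho(c\otimes m)\in\mathcal G^{N-j}(A_e),\qquad c=e\times s\in C_j,\quad m\in M,
\]
such that $d\rho(c\otimes m)=\rho(\partial c\otimes m)$ on $A_e$, and $\rho(c\otimes m)$ represents the image of $m$ when $j=0$.

\begin{lem}\label{lift}
A lift exists. It is unique up to a homotopy with values in the same spaces $\mathcal G^\bullet(A_e)$.
\end{lem}

\begin{proof}
Use induction on $j$, working on representatives of the $\Gamma$-orbits of basis elements. The obstructions lie in $H^{N-j+1}(A_e,\CP)$ for existence and in $H^{N-j}(A_e,\CP)$ for uniqueness. By Lemma \ref{acyclic} these groups vanish, except when $e$ is compact and $j=1$ or $j=0$ respectively. In those cases the obstruction is the difference of two copies of the image of $m$.
\end{proof}

Let $z$ be a $\Gamma$-fixed point lying in every $A_e$, and let $\CP_z$ be the stalk at $z$ (over $R$, at the closed point of $z$). Since $\mathcal G_z^\bullet$ resolves $\CP_z$, a lift of $w$ defines a class
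\[
\kappa_z\in H^N(\operatorname{Hom}_\Gamma(C,\CP_z)).
\]
By uniqueness, $\kappa_z$ is compatible with reduction, with analytification and with change of resolution. If $k=1$, then $\CC=\R_+$ and $\kappa_z\in H^{N-1}(\Gamma,\CP_z)$. In that case the construction applies to any abelian variety $X$ with an action of a group fixing $w$.

\subsection{Integrality}
We have $X(\C)=V_\C/\Lambda$, and $Y(\C)$ is the group of characters
$\be(\lambda,y)=\exp\sum(y_i\bar\lambda_i-\bar y_i\lambda_i)$ of $\Lambda$. For $\phi\in\mathcal S(V_\C)$, the function
\[
Z\phi(x,y)=\sum_{\lambda\in\Lambda}\phi(x+\lambda)\be(\lambda,y)
\]
is a smooth section of $\CP$. The unitary connection of $\CP$ is $\nabla=d+\sum(\bar x_i\,dy_i-x_i\,d\bar y_i)$. Under $Z$, the operators $\nabla_{x_i}$, $\nabla_{y_i}$ and $\bar\partial$ correspond to
\[
\frac{\partial}{\partial x_i},\qquad \bar x_i,\qquad \sum_i\Big(d\bar x_i\frac{\partial}{\partial\bar x_i}-x_i\,d\bar y_i\Big).
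\]
Thus $P\in\sD_R$ defines an operator $P(\nabla)$ on smooth sections.

Let $x\in V$ and $y\in Y(\C)$ give a point $z$ of finite order prime to $p$. The lift $x$ trivializes the fibre of $\CP$ at $z$. This trivialization is defined over $R$: it is the biextension isomorphism $\CP|_{(x,y)}\cong\CP|_{(x/m,my)}$, where $m$ is the order of $y$.

\begin{lem}\label{jets}
For $s\in\CP_z$ and $P\in\sD_R$, the value $(P(\nabla)s)(z)$ lies in $R$, and its reduction depends only on that of $s$.
\end{lem}

\begin{proof}
The argument is Katz's \cite{Ka77}. Let $X^\natural$ and $Y^\natural$ be the universal vector extensions \cite{MM}. They parametrize line bundles with flat connection on $Y$ and on $X$. So the pullback of $\CP$ to $A^\natural=X^\natural\times Y^\natural$ has a connection defined over $R$. On the maximal compact subgroup of $A^\natural(\C)$, which is $A(\C)$, this connection is $\nabla$. The vectors $\partial/\partial x_i$ and $\partial/\partial y_i$ span $\CO$-eigenspaces in $\Lie X^\natural$ and $\Lie Y^\natural$. As $p$ is unramified in $K$, these eigenspaces map isomorphically onto $\Lie X$ and $\Lie Y$ over $R$.

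The lattice dual to $\CO$ under $\be$ is $2\pi|d_K|^{-1/2}\CO$. Hence the vectors $\Omega^{-1}\partial/\partial x_i$ and $(\pi/\Omega)\partial/\partial y_i$ are $R$-bases of the eigenspaces. Finally, $z$ lifts uniquely to a torsion point of $A^\natural(R)$, and this lift lies in the maximal compact subgroup.
\end{proof}

By this lemma, $\kappa_z$ has an $R$-valued pairing with the $N$-cycles of $(C\otimes\sD_R)_\Gamma$. Put
\[
\Phi_{x,y}(\lambda)=\mathbf 1_{x+\widehat\Lambda}(\lambda)\,\be(\lambda-x,y),\qquad\widehat\Lambda=\Lambda\otimes\widehat\Z .
\]

\begin{prp}\label{compare}
Let $z=(x,y)$ be as above, with $x\notin X_U$ for $U\neq0$ and $y\notin Y_U$ for $U\ne K^k$. Suppose that $\Gamma$ fixes $\Phi_{x,y}$. Then $\theta(\Phi_{x,y})$ decreases rapidly on $\Gamma_1\backslash\CC$, with moderate growth on $\CD$. For every $N$-cycle $c$ of $(C\otimes\sD_R)_\Gamma$,
\[
\int_c\theta(\Phi_{x,y})=\pm\langle\kappa_z,c\rangle\in R,
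\]
with a sign depending only on $k$ and $l$.
\end{prp}

\begin{proof}
Reduction is injective on prime-to-$p$ torsion, so $z\in A_e(R)$ for all $e$. Let $D$ be the sum of $\bar\partial$ and the differential of $\CC\times\CD$. Put $B=\sum u_i\iota_i$, where $\iota_i$ is the contraction dual to $d\bar y_i$. Then
\[
DB+BD=-h(x)+\sum_i(du_i+\bar\partial_xu_i)\,\iota_i .
\]
The form $\Theta=\exp(DB+BD)(d\bar y_1\wedge\dots\wedge d\bar y_N)$ is $\Gamma$-invariant and $D$-closed. Its component of Dolbeault degree $0$ is $\pm\varphi$. On $0\times Y$, the component of $Z\Theta$ of Dolbeault degree $N$ has average $d\bar y_1\wedge\dots\wedge d\bar y_N$. By \eqref{top} it represents $\pm\Omega^Nw$.

We next estimate $Z\Theta$ for $h_1$ in a cell $e$, for $h_2$ in a compact set, and for $(x,y)$ in a compact subset of $A_e(\C)$. Let $T=\max(\|h_1\|,\|h_1^{-1}\|)$ be large. If $T=\|h_1\|$, then some unbounded coordinate satisfies $t_i\gg T$. Since $x\notin X_{Kv_i}$, we get $h(x+\lambda)\gg T$ for all $\lambda\in\Lambda$.

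If $T=\|h_1^{-1}\|$, then for a large constant $c_0$ the $v_i$ with $t_i\ge c_0/T$ span a proper subspace $U\supset U_e$. On matrices that kill $U$ the metric $h$ is $O(T^{-1})$. Since $y\notin Y_U$, the dual metric is $\gg T$ at every translate of $y$ by the dual lattice, and we apply Poisson summation.

In both cases $Z\Theta$ and its derivatives are $O(e^{-\epsilon T})$ for some $\epsilon>0$. The implied constant and $\epsilon^{-1}$ are polynomially bounded in $h_2$, which proves the first assertion. By Stokes' theorem, $c\mapsto\pm\Omega^{-N}\int_cZ\Theta$ is a lift of $w$ to the Dolbeault resolution. Applying $P(\nabla)$ to its component of degree zero and evaluating at $z$ gives $\pm\int_c\langle\theta(\Phi_{x,y}),P\rangle$. The proposition now follows from Lemmas \ref{lift} and \ref{jets}.
\end{proof}

Let $M$ be a local system of finite free $R$-modules. We call a closed form with values in $M^\vee\otimes\C$ \emph{integral} if its periods on compact cycles with coefficients in $M$ lie in $R$. We write $\sigma\equiv\sigma'$ if both forms are integral and their periods are congruent modulo $\fP$.

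\begin{cor}\label{integral}
Let $\Phi$ be admissible and $\Gamma$ sufficiently small. The following holds for almost all $\fP$. Let $M$ be an $R[\Gamma_1]$-module and $M'\subset(M\otimes\sD_R)^{\Gamma_1}$ an $R[\Gamma_2]$-submodule, both finite free over $R$. Let $\sigma$ be an integral $M^\vee$-valued form of moderate growth on $\Gamma_1\backslash\CC/\R_+$. Then the $M'^\vee$-valued form
\[
\int_{\Gamma_1\backslash\CC}\sigma\wedge\theta(\Phi)
\]
is integral and has moderate growth. The excluded primes do not depend on $M$, $M'$ or $\sigma$.
\end{cor}

\begin{proof}
Take $\Lambda=\lambda_0\CO^N$, with $\lambda_0\in K^\times$ chosen so that $\Phi$ is invariant under $\Lambda_{v_1}$, and its Fourier transform under the dual of $\Lambda_{v_2}$. Fourier expansion on the cosets of $\widehat\Lambda$ writes $\Phi$ as a finite $\Qb$-linear combination of functions $\Phi_{x,y}$. If $x\in X_U$ with $U\neq0$, then $\Phi$ vanishes on $x+\widehat\Lambda$, so no such term occurs. Dually, no term has $y\in Y_U$ with $U\neq K^k$. Proposition \ref{compare} therefore applies to every term, for almost all $\fP$.

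The class of $\sigma$ is Poincar\'e dual to a cellular Borel--Moore cycle $c_1$ with coefficients in $M^\vee$. Rapidly decreasing forms compute compactly supported cohomology, and forms of moderate growth compute ordinary cohomology \cite{Bo}. Apply this after integrating along $\R_+$. The period of the lifted form on a cycle $c_2$ is then $\pm\int_{c_1\times c_2}\theta(\Phi)$, which lies in $R$.
\end{proof}

Dividing by a uniformizer of $R$, we see that the lift also preserves the relation $\equiv$.

\subsection{Inseparable isogenies}
Now let $k=1$, $l=2$, and work over $\F$. Let $j:X'\to X$ be a $\Gamma$-equivariant isogeny of abelian surfaces with kernel $\alpha_p^r$, where $r=1$ or $2$. Let $j^\vee:Y\to Y'$ be its dual. On $X'\times Y$ we have the line bundle
\[
\CM=(j\times1)^*\CP=(1\times j^\vee)^*\CP'.
\]
Its cohomology is concentrated in degree $2$ and has dimension $p^r$. We assume that $\Gamma$ fixes the generators $w$ and $w'$, and use the same letters for their pullbacks to $H^2(\CM)$. These pullbacks are nonzero, as one sees by restricting to $0\times Y$ and $X'\times0$.

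By descent, $\Lie(\ker j)$ and $\Lie(\ker j^\vee)$ act on $\CM$ by differential operators whose $p$-th powers vanish. The commutator of the two actions is given by the Cartier duality between $\ker j$ and $\ker j^\vee$; see \cite[\S\S15, 23]{Mu}. So these spaces have bases $\delta_1,\dots,\delta_r$ and $t_1,\dots,t_r$ such that $[\delta_i,t_i]=1$ and all other commutators vanish.

The algebra generated by these operators has a unique simple module, of dimension $p^r$. Since the $\delta_i$ kill $w$ and the $t_i$ kill $w'$, we obtain
\begin{equation}\label{heis}
H^2(\CM)=\F[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)\cdot w,\qquad w'\in\F^\times\,(t_1\cdots t_r)^{p-1}w .
\end{equation}

\begin{lem}\label{isogeny}
Let $M$ be a $\Gamma$-module, with $\Gamma$-maps $m\mapsto Q_m\in\F[t]$ and $m\mapsto Q'_m\in\F[\delta]$ such that $Q_mw=Q'_mw'$. Let $x'\in X'$ and $y\in Y$ be nonzero $\Gamma$-fixed points of order prime to $p$. Then
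\[
m\mapsto Q_m(\nabla)\,\kappa_{(jx',y)}\qquad\text{and}\qquad m\mapsto Q'_m(\nabla)\,\kappa'_{(x',j^\vee y)}
\]
give the same class in $H^1(\Gamma,M^\vee\otimes\CM|_{(x',y)})$.
\end{lem}

\begin{proof}
The maps $j$ and $j^\vee$ are bijective on points, so Lemmas \ref{acyclic} and \ref{lift} hold for $\CM$. Let $\rho$ and $\rho'$ be lifts for $\CP$ and $\CP'$. Then $Q_m(j\times1)^*\rho$ and $Q_m'(1\times j^\vee)^*\rho'$ lift the same map $M\to H^2(\CM)$, and so they are homotopic.

It remains to identify the operators. On $x'\times Y$, the bundle $\CM$ is the pullback under $j^\vee$ of a torsion line bundle of order prime to $p$. The connection used in Lemma \ref{jets} is the unique one that is torsion of order prime to $p$, so it is a pullback connection. In the directions $\Lie(\ker j^\vee)$ it is therefore the descent action. The same argument applies on $X'\times y$.
\end{proof}

\subsection{A functional equation modulo $\fP$}
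For $\Phi\in\mathcal S(\A_f^2)$, put
\[
\widehat\Phi(x)=\int_{\A_f^2}\Phi(\lambda)\,\psi(\det(x,\lambda))\,d\lambda,
\]
with the self-dual measure. Let $\theta_{p-1}(\Phi)$ be the restriction of $\theta(\Phi)$ to the homogeneous polynomials of degree $p-1$ in $(\pi/\Omega)\bar x_1$ and $(\pi/\Omega)\bar x_2$. After integration over $\CC=\R_+$, we regard it as a $1$-form on hyperbolic $3$-space.

\begin{thm}\label{FE}
Let a finite set of admissible functions $\Phi$ on $\A_f^2$ be given, and let $\Gamma$ be sufficiently small. For almost all inert $\fP$ there is $u\in R^\times$ such that, for all these $\Phi$,
\[
\theta_{p-1}(\Phi)\equiv u\cdot\theta_{p-1}\big(\widehat\Phi(\gamma\,\cdot)\big).
\]
\end{thm}

\begin{proof}
Choose one lattice $\Lambda=\lambda_0\CO^2$ for all the $\Phi$, as in Corollary \ref{integral}. It suffices to treat the functions $\Phi_{x,y}$ with $x\neq0$ in $X$ and $y\neq0$ in $Y$.

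The pairing $\be(x,y)=e^{2\pi i\,\mathrm{Tr}\det(x,y)}$ identifies $Y(\C)$ with $V_\C/\Lambda^\perp$, with the conjugate complex structure. The reduction of $Y$ is thus $\Lambda^\perp\otimes_\CO\bar E_0$. Put $\Lambda_1=\mathfrak a\Lambda^\perp$, with $\mathfrak a$ as in Section \ref{sec:data}, and let $X_1,Y_1,\CP_1$ be attached to $\Lambda_1$. The Frobenius isogeny of $Y$ is an $\SL_2(\CO)$-equivariant map
\[
j^\vee:Y\to X_1
\]
over $\F$, with kernel $\alpha_p^2$. It acts on prime-to-$p$ Tate modules by $\gamma^{-1}$. We apply Lemma \ref{isogeny} to its dual $j:Y_1\to X$. Here $\kappa'$ is the class attached to $\Lambda_1$ with the two factors exchanged. The exchange reverses the orientation of $\R_+$, so it only changes the sign of the class.

By \eqref{heis}, the relation $Qw=Q'w'$ defines an isomorphism
\[
\mathrm{Sym}^{p-1}(\Lie Y)\cong\mathrm{Sym}^{p-1}(\Lie Y_1).
\]
Both sides are the space of polynomials of degree $p-1$ in $\bar x_1,\bar x_2$. The group $\SL_2(\CO)$ acts on it through $\SL_2(\mathbb F_{p^2})$, irreducibly. So the isomorphism is a nonzero scalar.

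We finally compare trivializations. The fibre of $\CP$ at $(x,y)$ is trivialized by a lift of $x$, and also by a lift of $y$. In the first trivialization $\kappa_z$ computes $\theta(\Phi_{x,y})$. In the second it computes $\theta(\be(x,y)\Phi_{x,y})$, which is independent of the lift of $x$. At a point $(y_1,y)$ of $Y_1\times Y$, the two trivializations for $\CP$ correspond to those for $\CP_1$ in the opposite order. Hence $\be(jy_1,y)=\be(\gamma^{-1}y,y_1)^{-1}$, so that $j$ also acts by $\gamma^{-1}$. Lemma \ref{isogeny} and Proposition \ref{compare} now give
\[
\theta_{p-1}(\Phi_{\gamma^{-1}y_1,\,y})\equiv u_1\cdot\theta_{p-1}\big(\mathbf 1_{\gamma^{-1}y+\widehat\Lambda_1}\cdot\be(\cdot,y_1)\big),
\]
with a unit $u_1$ independent of $y$ and $y_1$. The function on the right is $\mathrm{vol}(\widehat\Lambda)^{-1}\widehat\Phi_{\gamma^{-1}y_1,\,y}(\gamma\,\cdot)$. This proves the theorem.
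\end{proof}

\section{Proof of the wall-crossing congruences}

Fix $\chi\in\CX$ and characters $\eta_3,\dots,\eta_n$ as in (H). For large inert $p$, consider the tuples
\[
\eta=(\chi\xi,\ \chi_0,\ \eta_3,\dots,\eta_n),\qquad\eta'=(\chi_0\xi,\ \chi,\ \eta_3,\dots,\eta_n).
\]
They have the same types $(\alpha_k,\beta_k)$, and the $k$-th member lies in chamber $k-1$. Define
\[
\nu_k=\eta_k\eta_{k+1}^{-1}|\cdot|\quad(k<n),\qquad\nu_n=\eta_n,\qquad\omega=\omega_\Pi\eta_1\cdots\eta_n .
\]
For $k<n$ the character $\nu_k$ has type $(r_k+2,-s_k)$, and $\omega$ has type $(r_n+n,-s_n)$. All $r_k,s_k$ are non-negative, and
\begin{equation}\label{rs}
(r_1,s_1)=(0,\,p-1).
\end{equation}

Put $G_k=\GL_k$, $V_k=K^{(k+1)\times k}$ for $k<n$, and $V_n=K^{1\times n}$. From now on $x_k$ denotes a point of $V_k$. The group $\prod G_k$ acts on functions by the substitutions $x_k\mapsto g_{k+1}^{-1}x_kg_k$, where $g_{n+1}=1$. Let
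\[
M_k\subset\sD_\C(V_1\oplus\dots\oplus V_{k-1})
\]
be the subspace on which $G_i(\C)$ acts by $\det^{-r_i}\overline{\det}{}^{\,s_i}$ for all $i<k$. By $(\GL_i,\GL_{i+1})$-duality, it is an irreducible representation of $G_k(\C)$. Let $M'\subset\sD_\C(V_n)$ be the part of degree $r_n$ in the derivatives and $s_n$ in the conjugate coordinates. These spaces inherit lattices from $\sD_R$.

Let $\Phi=\bigotimes\Phi_k$, with each $\Phi_k$ admissible. We define $M_k^\vee$-valued forms $\sigma_k(g)$ on $\CD_k$, for $g\in G_k(\A_f)$, by $\sigma_1=\nu_1$ and
\[
\sigma_{k+1}(g)=\nu_{k+1}(\det g)\int_{G_k(K)\backslash(\CC_k\times G_k(\A_f))}\sigma_k(h)\wedge\theta\big(\Phi_k(g^{-1}\cdot h)\big).
\]
Applying Section \ref{sec:theta} to the transpose of $V_n$, we likewise define the $M'^\vee$-valued form
\[
\tau(g)=\int_{K^\times\backslash(\R_+\times\A_f^\times)}\omega(t)\,\theta\big(\Phi_n(\cdot\,gt)\big).
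\]
The integrands are invariant. Indeed, $\varphi$ transforms by the inverse determinant of the action on $V$, and for $k<n$ the group $G_k$ acts on $V_{k-1}\oplus V_k$ with determinant $\det^{-2}$. The forms $\sigma_n$ and $\tau$ have degrees $\mathsf b=n(n-1)/2$ and $n-1$. Haar measures at finite places are chosen to give algebraic volumes.

Let $F_\mu$ be the coefficient system of $\Sigma$. A Whittaker function $W_f$ of $\Sigma_f$ defines a cuspidal form $[W_f]$ of degree $\mathsf b$ with values in $F_\mu^\vee$. We divide it by the Betti--Whittaker period \cite{Cl,RS}, so that its class in compactly supported cohomology is defined over $\Qb$ whenever $W_f$ is $\Qb$-valued. For an $\SL_n(\C)$-invariant $P\in F_\mu\otimes M_n\otimes M'$, we have the modular symbol
\[
\CI(\Phi,\eta,P)=\int_{G_n(K)\backslash(\CD_n\times G_n(\A_f))}\big\langle[W_f]\wedge\sigma_n\wedge\tau,\ P\big\rangle .
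\]
Finally, put $m=p-b_1-\beta$ and
\[
f=x_nx_{n-1}\cdots x_1,\qquad \mathbf f=(\pi/\Omega)^n\,\bar f\in\sD_R(V_1\oplus\dots\oplus V_n).
\]

\begin{thm}\label{formula}
There are $\Omega_0\in\C^\times$ and $P_0\in F_\mu\otimes\sD_{\Qb}$, defined over $\Qb$ and independent of $\chi$ and $\fP$, with the following property. For each $\chi\in\CX$ there are $\Qb$-valued data $W_f$ and $\Phi$, independent of $\fP$, such that for $P=P_0\mathbf f^m$ and $\Phi'=\widehat\Phi_1\otimes\Phi_2\otimes\dots\otimes\Phi_n$,
\[
\CI(\Phi,\eta,P)=\mathsf z(\xi)\,\CL_\fP(\chi),\qquad
\CI(\Phi',\eta',P)=\mathsf z'(\xi)\,\CL_\fP(\chi_0)\,\frac{L(\Pi\otimes\chi)}{L(\Pi\otimes\chi_0)} .
\]
Here $\mathsf z$ and $\mathsf z'$ are Laurent polynomials over $\Qb$ in the values of $\xi$ at finitely many primes. They are independent of $\fP$, and $\mathsf z(1)=\mathsf z'(1)\ne0$.
\end{thm}

\subsection{Proof of the main theorem}
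We first deduce Theorem \ref{main}(a) from Theorem \ref{formula}. Since $\xi$ is unramified, all levels are independent of $\fP$. The ad\`elic integrals above are thus finite sums of integrals over fixed arithmetic quotients. Only finitely many admissible functions occur in them, and the character values that occur are $\fP$-units. We may pass to fixed subgroups of finite index at the cost of finitely many $p$. By Proposition \ref{compare} and Corollary \ref{integral}, the forms $\sigma_k$ and $\tau$ are integral for almost all $\fP$. The same holds for the forms $\sigma'_k$ attached to $(\Phi',\eta')$.

By \eqref{rs}, $\sigma_2(g)$ is a fixed multiple of
\[
\nu_2(\det g)\sum_t\nu_1(t)\,\theta_{p-1}\big(\Phi_1(g^{-1}\cdot t)\big),
\]
where $t$ runs over representatives of a ray class group. We may assume that $g$ and $t$ are trivial at $p$. The Fourier transform of $\Phi_1(g^{-1}\cdot t)$, evaluated at $\gamma x$, is
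\[
|\det g|\,|t|^{-2}\,\widehat\Phi_1(g^{-1}xt'),\qquad t'=\gamma\det g/t .
\]
As $t$ runs over a set of representatives, so does $t'$. By \eqref{xi},
\[
\nu_2(\det g)\,\nu_1(t)\,|\det g|\,|t|^{-2}\equiv|\gamma|^{-1}(\chi/\chi_0)(\gamma)\,\nu_2'(\det g)\,\nu'_1(t')\mod\fP .
\]
Apply Theorem \ref{FE} to all the functions arising from all $\chi\in\CX$ at once. We get
\[
\sigma_2\equiv u\cdot(\chi/\chi_0)(\gamma)\cdot\sigma_2',
\]
with a unit $u$ independent of $\chi$.

The remaining lifts and the form $\tau$ are the same for the two tuples. By Corollary \ref{integral}, the same congruence holds between $\sigma_n$ and $\sigma_n'$. The class $[W_f]$ and the tensor $P_0$ are fixed, hence integral for almost all $\fP$, and then $P$ is integral too. Taking cup products, we find that both modular symbols lie in $R$ and that
\[
\CI(\Phi,\eta,P)\equiv u\cdot(\chi/\chi_0)(\gamma)\cdot\CI(\Phi',\eta',P)\mod\fP .
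\]
For almost all $\fP$, both $\mathsf z(\xi)$ and $\mathsf z'(\xi)$ are units congruent to $\mathsf z(1)$. Theorem \ref{formula} shows that $\CL_\fP(\chi)\in R$. Since $\CL_\fP(\chi_0)\neq0$, it also shows that $L(\Pi\otimes\chi)/L(\Pi\otimes\chi_0)$ is algebraic. The congruence follows, with $c_\fP$ the reduction of $u\,\CL_\fP(\chi_0)/\chi_0(\gamma)$. \qed

\medskip
The next three subsections prove Theorem \ref{formula}.

\subsection{Unfolding}
Up to a nonzero volume factor, $\CI(\Phi,\eta,P)$ is a finite sum of iterated integrals
\[
\int_{[G_n]}\cdots\int_{[G_1]}\phi(g_n)\sum_x\Phi(g^{-1}x)\prod_k\nu_k(\det g_k)\,dg_1\cdots dg_n .
\]
Here $[G]=G(K)\backslash G(\A)$, $\phi\in\Sigma$, the sum is over $V_1\oplus\dots\oplus V_n$, and $\Phi$ now includes an archimedean component. The archimedean data form a tensor $\mathcal T(P)\in\Sigma_\infty\otimes\mathcal S(\bigoplus V_{k,\C})$. It is obtained by applying $P$ to the product of the cocycle of $\Sigma_\infty$ and the forms $\varphi$, and evaluating in top degree.

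By rapid decay, these integrals are entire under twists of the $\eta_k$ by powers of $|\cdot|$. We unfold them in a domain of absolute convergence. Let $H=G_1\times\dots\times G_{n-1}$ and $x_k^\circ=\binom{0}{1_k}$ for $k<n$, and let $x_n^\circ=(0,\dots,0,1)$. Only points of maximal rank contribute. The injective tuples $(x_1,\dots,x_{n-1})$ form an $H$-torsor over the flag variety. The integral over $[H]$ is therefore the Eisenstein series of the section
\begin{equation}\label{section}
F_\Phi(g)=\eta_n(\det g)\int_H\prod_{k<n}\Phi_k(g_{k+1}^{-1}x^\circ_kg_k)\,\nu_k(\det g_k)\,dg_k,\qquad g_n=g .
\end{equation}
It lies in
\[
I(\eta)=\mathrm{Ind}_{\bar B}^{G_n}(\eta_n\otimes\dots\otimes\eta_1)\otimes|\det|^{(n-1)/2},
\]
where $\bar B$ is the lower triangular Borel subgroup. Let $\mathrm N$ be the upper unipotent subgroup, and put $W_\Phi(g)=\int_{\mathrm N}F_\Phi(ug)\psi(\sum u_{i,i+1})\,du$. The Rankin--Selberg unfolding \cite{JPSS} gives the product of the local integrals
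\begin{equation}\label{zeta}
Z_v=\int_{\mathrm N\backslash G_n}W_v(g)\,W_{\Phi_v}(g)\,\Phi_{n,v}(x_n^\circ g)\,dg .
\end{equation}
For unramified data, $F_{\Phi_v}(1)=\prod_{i<j}L_v(1,\eta_i/\eta_j)$ by \cite{GJ}. The Casselman--Shalika formula gives $W_{\Phi_v}(1)=1$, and hence $Z_v=\prod_kL_v(0,\Pi\otimes\eta_k)$.

\subsection{The finite places}
In this subsection we regard $\xi_v$ as a variable unramified character, and choose the data at $\xi_v=1$.

Let $W_k$ be the Whittaker function on $G_k$ built from $\Phi_1,\dots,\Phi_{k-1}$ and $\eta_1,\dots,\eta_k$, so that $W_n=W_{\Phi_v}$. Then $W_{k+1}(g)$ equals
\[
\eta_{k+1}(\det g)\int_{G_k}W_k(h)\,(\eta_{k+1}^{-1}|\cdot|)(\det h)\int_{K_v^{1\times k}}\Phi_k\Big(g^{-1}\binom{-uh}{h}\Big)\psi(u_1)\,du\,dh .
\]
The inner integral vanishes unless $h$ and the first column of $h^{-1}$ are bounded. On the support of $W_k$, the Iwasawa coordinates of $h$ satisfy $|t_1|\ll\dots\ll|t_k|$. These conditions confine $h$ to a compact set. Hence $W_n(g)$ is a Laurent polynomial over $\Qb$ in $\xi(\varpi_v)$, and it depends on $(\Phi_1,\eta_1,\eta_2)$ only through $W_2$.

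With $\widetilde\Phi(s,t)=\int\Phi_1\binom{a}{t}\psi(-as)\,da$, we have
\[
W_2(1)=\int\widetilde\Phi(t^{-1},t)\,(\eta_1/\eta_2)(t)\,d^\times t .
\]
Replacing $\Phi_1$ by $\widehat\Phi_1$ exchanges the arguments of $\widetilde\Phi$. Applying this to the translates of $\Phi_1$, we see that \emph{$(\Phi,\eta)$ and $(\Phi',\eta')$ give the same function $W_n$ at $\xi_v=1$.}

Let $S$ be a nonempty finite set of finite places, containing those where $\Pi$, $\psi$ or one of the characters ramifies. For $v\in S$, every element of $I(\eta_v)$ is a sum of sections $F_\Phi$ with the $\Phi_k$ supported on matrices of maximal rank. So we can choose such $\Qb$-valued $\Phi_{k,v}$ ($k<n$) with $W_n(1)\ne0$ at $\xi_v=1$.

By the theory of the Kirillov model, we can choose a $\Qb$-valued $W_v$ whose restriction to the mirabolic subgroup is concentrated near $\mathrm N$. Let $\Phi_{n,v}$ be the characteristic function of a small neighbourhood of $x_n^\circ$. After scaling $W_v$, we have $Z_v=W_n(1)$ for both tuples.

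Now take a finite place $v\notin S$, with residue field of order $q$. For each $k$, let the Fourier transform of $\Phi_{k,v}$ be the characteristic function of the integral matrices of maximal rank modulo $v$. This characteristic function is obtained from that of all integral matrices by the Hecke operator that inverts the Godement--Jacquet factor. Passing through the Fourier transform, we get
\begin{equation}\label{euler}
\frac{Z_v}{\prod_kL_v(0,\Pi\otimes\eta_k)}=\big(1-q^{-n}\omega(\varpi_v)^{-1}\big)\prod_{i<j}\big(1-q^{-1}(\eta_j/\eta_i)(\varpi_v)\big).
\end{equation}
For $(\Phi',\eta')$, the factor with $(i,j)=(1,2)$ is replaced by $1-q^{-1}(\eta_1'/\eta'_2)(\varpi_v)$.

At $\xi=1$, each character $\eta_j\eta_i^{-1}|\cdot|$ has nonzero type. At $\xi=1$ the character $\omega$ has type $(a_n-a_1,\ b_1+b_2+2\beta)$. If $a_n-a_1=n$, then $b_1+b_2+2\beta\le a_2-a_1\le2$. So $\omega\ne|\cdot|^n$ when $n\geq3$, and for $n=2$ this is assumed. A Hecke character of nonzero type takes the value $1$ only on a set of primes of density zero. We can therefore choose $v$ so that \eqref{euler} is nonzero at $\xi=1$.

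At the other finite places we take the unramified data. All $\Phi_k$, as well as $\widehat\Phi_1$, are then admissible. Define $\mathsf z$ and $\mathsf z'$ as the products of $Z_v/\prod_kL_v(0,\Pi\otimes\eta_k)$ over the finite places, for the two tuples. At $\xi=1$, all the local L-factors are evaluated at or to the right of the centre, where they have no poles. Hence $\mathsf z(1)=\mathsf z'(1)\ne0$.

\subsection{The archimedean place}
Let $\eta^\circ$ be obtained from $\eta_\infty$ by multiplying its first member by $\bar z^{m}$. This member then has type $(1-a_1,-b_1)$. So $\eta^\circ$ is independent of $p$, and its $k$-th member still lies in chamber $k-1$. In the next lemma and its application, $r_k,s_k,M_n,M'$ and $\omega$ refer to $\eta^\circ$.

The representation $I(\eta^\circ)$ is irreducible, generic and cohomological, because the $\alpha_k$ strictly decrease and the $\beta_k$ strictly increase. The factors $L_\infty(1,\eta^\circ_i/\eta^\circ_j)$ are finite for $i<j$, so \eqref{section} is holomorphic at $\eta^\circ$ by \cite{GJ}. Let $I_\omega$ be the degenerate principal series of the functions $g\mapsto\int\Phi_n(tx_n^\circ g)\omega(t)\,d^\times t$. The forms $\varphi$ give relative Lie algebra cocycles of degree $\mathsf b$ in $M_n^\vee\otimes I(\eta^\circ)$ and of degree $n-1$ in $M'^\vee\otimes I_\omega$. Here $M_n$ and $M'$ are twisted by the appropriate algebraic characters of the determinant.

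\begin{lem}\label{nonzero}
Neither cocycle is a coboundary.
\end{lem}

\begin{proof}
Let $\Delta_k$ be the bottom $k\times k$ minor of $x_{n-1}\cdots x_k$. At the base point, and on Hermitian tangent vectors $\zeta_i$, we have
\[
\varphi(\zeta_1,\dots,\zeta_N)=\text{const}\cdot e^{-|x|^2}\,\overline{\det(\zeta_1x,\dots,\zeta_Nx)}.
\]
Extend this complex linearly, and let the $\zeta_i$ correspond to a basis of $\Lie(H\times\mathrm N)$. The group $H\times\mathrm N$ has a free open orbit through $x^\circ$ in $V_1\oplus\dots\oplus V_{n-1}$. Comparing characters of semi-invariants shows that the determinant is a nonzero multiple of $\prod\Delta_k^2$.

Apply the element $Q=\prod\bar\Delta_k^{s_k}\Delta_k(\partial)^{r_k}$ of $M_n$. Holomorphic derivatives act only on the Gaussian, so the result is a nonzero multiple of
\[
\Psi=e^{-|x|^2}\prod_k\bar\Delta_k^{\,r_k+s_k+2}.
\]
For $F_\Psi(1)$, the integrand in \eqref{section} is a Gaussian times $\prod|\det g_k|_\C^{r_k+2}$. This integral converges and is positive.

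Let $\mathfrak p$ be the complexified tangent space of $\CD_n$. We have found a vector $\zeta\otimes Q\in\bigwedge^{\mathsf b}\mathfrak p\otimes M_n$ whose image $F_\Psi$ is nonzero at $1$. It is a weight vector for the compact diagonal torus, so its weight is that of the inducing character. By Frobenius reciprocity, this weight occurs in every $\mathrm U(n)$-type of $I(\eta^\circ)$.

On the other hand, $Q$ is an extreme weight vector of $M_n$. The vector $\zeta$ is the product of all the root vectors for the same ordering, since both correspond to monomials in the $\bar\Delta_k$. So this weight does not occur in $\bigwedge^{\mathsf b-1}\mathfrak p\otimes M_n$. There are therefore no nonzero cochains of degree $\mathsf b-1$, which proves the first assertion.

For the second, let $\Delta$ be the last coordinate on $V_n$. Use the centre, the $n-1$ root vectors that move $x_n^\circ$, and $Q=\bar\Delta^{s_n}\Delta(\partial)^{r_n}$. Then $\Psi=e^{-|x|^2}\bar\Delta^{r_n+s_n+n}$, and its Tate integral at $x_n^\circ$ is positive. The last coordinate of its weight is not attained in $\bigwedge^{n-2}\mathfrak p\otimes M'$, and we conclude as before.
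\end{proof}

In particular, $M_n$ and $M'$ are the coefficient systems of $I(\eta^\circ)$ and $I_\omega$. We now use \cite[Lemma 2.6 and Theorem 1.6(b)]{JLS} in Case $(\pm)$. In our notation they say the following. Suppose that, for all relevant $k$,
\[
b_k+\beta_k\le0<b_k+\beta_{k+1},\qquad a_k+\alpha_{k+1}\le0<a_k+\alpha_k .
\]
Then $F_\mu\otimes M_n\otimes M'$ contains a nonzero invariant $P_0$. Together with the Rankin--Selberg functional, it induces a nonzero trilinear form on the one-dimensional cohomology spaces of $\Sigma_\infty$, $I(\eta^\circ)$ and $I_\omega$ in degrees $\mathsf b$, $\mathsf b$ and $n-1$.

These inequalities are our chamber conditions. The archimedean L-factors by which the functional is normalized in \cite{JLS} are finite here. Take $P_0$ defined over $\Qb$. By Lemma \ref{nonzero},
\[
C_\infty:=Z_\infty(\mathcal T(P_0),\eta^\circ)\neq0 .
\]

It remains to pass from $\eta^\circ$ to $\eta_\infty$. As in \cite{JLS}, we multiply by a polynomial semi-invariant. We have $\mathcal T(P_0\mathbf f^m)=\mathbf f^m\,\mathcal T(P_0)$. When \eqref{section} is inserted in \eqref{zeta}, the Schwartz function is evaluated only at the points
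\[
(g_1,\dots,g_{n-1},ug)^{-1}x^\circ,\qquad u\in\mathrm N,
\]
because $x_n^\circ u=x_n^\circ$. At such a point $f=g_1$. The factor $\bar g_1^{\,m}$ cancels the change in $\nu_1$. Hence
\[
Z_\infty(\mathcal T(P_0\mathbf f^m),\eta_\infty)=(\pi/\Omega)^{nm}\,C_\infty,
\]
first in the domain of convergence and then by continuation. Theorem \ref{formula} follows, with $\Omega_0^{-1}$ equal to the volume factor times
\[
C_\infty\,(\pi/\Omega)^{-n(b_1+\beta)}\,L(\Pi\otimes\chi_0)\prod_{k\ge3}L(\Pi\otimes\eta_k). \qed
\]

\subsection{Elliptic curves with complex multiplication}
We finally prove Theorem \ref{main}(b). Let $F=KK'$, and let $\iota_1,\iota_2$ be its two $K$-embeddings in $\C$. With a suitable numbering,
\[
L(\Pi\otimes\chi_0)=L_F(0,\mu),\qquad L(\Pi\otimes\chi_0\xi)=L_F(0,\mu\cdot\xi\circ N_{F/K}),
\]
where $\mu$ is a Hecke character of $F$ of type $(0,1)$ at $\iota_1$ and $(1,0)$ at $\iota_2$.

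We apply Section \ref{sec:theta} with $k=1$ and $V=F$. We take $\Lambda$ to be a fractional ideal, $\Gamma$ to be generated by a suitable unit of the real quadratic subfield, and $x_i=\iota_i(x)$. These coordinates are integral for almost all $\fP$. On the metrics $t_1|x_1|^2+t_2|x_2|^2$ we have
\[
\varphi=e^{-h(x)}\,\bar x_1\bar x_2\,dt_1\wedge dt_2,\qquad\int\varphi=\frac1{x_1x_2}.
\]
Let
\[
P_1=\Big(\frac\pi\Omega\bar x_1\Big)^{p-1},\qquad P_2=\Big(\frac\pi\Omega\bar x_2\Big)^{p}\,\frac1\Omega\frac{\partial}{\partial x_2}.
\]
Choose a fixed admissible $\Phi$ whose finite normalized Tate integrals for $\mu$ are nonzero. This is possible at $v_1$ and $v_2$ because $|\mu(\varpi_v)|=q_v^{-1/2}$. Sum the periods of $\langle\theta(\Phi(\cdot\,t)),P_1P_2\rangle$ on $\Gamma\backslash\R_+^2$ against $\mu\cdot\xi\circ N_{F/K}$, as $t$ runs over a ray class group of $F$. By Tate's unfolding, the sum is a $\fP$-unit times
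\begin{equation}\label{cmvalue}
\Big(\frac\pi\Omega\Big)^{2p}\frac{L(\Pi\otimes\chi_0\xi)}{\pi\Omega^2}.
\end{equation}
So \eqref{cmvalue} is algebraic, and we may take $\Omega_0=\pi\Omega^2$. We must decide when it is a unit.

\emph{The operator $P_2$.} Over $\F$, let $v\in\Lie Y^\natural$ be the vector corresponding to $(\pi/\Omega)\bar x_2$. The $p$-th power map on $\Lie Y^\natural=H^1_{\rm dR}(X)$ is Frobenius, whose kernel is $H^0(X,\Omega^1)$. Since $X$ is superspecial, $v^{[p]}$ is a nonzero invariant $1$-form on $X$. It is an eigenvector of $\CO_F$ with character $\bar\iota_2^{\,p}$. This character is $\iota_2$ if $p$ is inert in $K'$, and $\iota_1$ otherwise.

Over a prime-to-$p$ torsion point of $X^\natural$ the connection has zero $p$-curvature, so $\nabla_v^p=\nabla_{v^{[p]}}$. Moving along $v^{[p]}$ changes the connection in the $X$-direction by this $1$-form. Hence
\[
(P_2(\nabla)P_1(\nabla)s)(z)=\pm\big\langle v^{[p]},\Omega^{-1}\partial/\partial x_2\big\rangle\cdot(P_1(\nabla)s)(z).
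\]
If $p$ splits in $K'$, the constant is zero, and so $c_\fP=0$. If $p$ is inert in $K'$, it is nonzero, and we may replace $P_1P_2$ by $P_1$.

\emph{The operator $P_1$.} Suppose that $p$ is inert in $K'$. Then $\iota_1$ and $\iota_2$ induce distinct primes $\mathfrak p_1,\mathfrak p_2$ of $F$. Let $j:X'\to X$ be dual to the quotient of $Y$ by the Frobenius kernel in $Y[\mathfrak p_1]$. The ring $\CO_F$ acts on $\Lie X'$ through $\bar\iota_1$ and $\iota_2$, which agree on $K'$.

The Hodge filtration of $X'$ is thus an eigenspace of $\CO_{K'}$. By Grothendieck--Messing theory, $X'$ lifts to characteristic zero with its $\CO_F$-action and a compatible polarization. It is therefore the reduction of $\Lambda'\otimes_{\CO_{K'}}E'$, where $\Lambda'$ is a fractional ideal of $F$ prime to $p$, and $(E',\Omega')$ is the analogue of $(E,\Omega)$ for $K'$.

On prime-to-$p$ Tate modules, $j$ is multiplication by an id\`ele $\delta$ of $F$. By \eqref{heis} with $r=1$, Lemma \ref{isogeny} and Proposition \ref{compare},
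\[
\langle\theta(\Phi(\cdot\,t)),P_1\rangle\equiv u\cdot\langle\theta'(\Phi(\delta\cdot t)),1\rangle .
\]
Here $\theta'$ is the theta form of $F$ as a $K'$-space, and $u$ is a unit independent of $t$. Summing against $\mu$, we find that \eqref{cmvalue} is congruent to a unit times $L_F(0,\mu)/\Omega'^2$. This is a fixed nonzero algebraic number, and hence a unit for almost all $\fP$. Thus $c_\fP\ne0$, which completes the proof of Theorem \ref{main}. \qed

\end{document}
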